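\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{tikz}
\usepackage[hmargin=2.4cm,vmargin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\TPC}{\textsc{Temporal Path Cover}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\reach}{\rightsquigarrow}

\title{A short proof of the Dilworth property for temporal oriented trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{temporal oriented tree} is an orientation of a tree in which each arc carries a set of time labels, and a \emph{temporal path} follows arcs at strictly increasing times. Chakraborty, Dailly, Foucaud and Klasing [MFCS~'24] proved an analogue of Dilworth's theorem for these trees: the least number of temporal paths covering the vertices equals the largest number of vertices no two of which lie on a common temporal path. They also found an optimal cover in time $\cO(\ell n^2+n^3)$, for $n$ vertices and at most $\ell$ labels per arc. Their proof goes through the theory of weakly chordal and perfect graphs.

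We prove both statements by a short induction that uses no outside result. Each step removes one or two vertices from the set to be covered, and the cover and the antichain are built together. The running time improves to $\cO(\ell n^2)$.
\end{abstract}

\section{Introduction}

Dilworth's theorem~\cite{Dil} relates the chains and antichains of a partial order. For directed acyclic graphs (DAGs) it takes the following form, and Fulkerson's proof~\cite{Ful} finds both optima in polynomial time.

\begin{theorem}[Dilworth~\cite{Dil}]
The vertices of a DAG can be covered by $k$ directed paths if and only if it has no $k+1$ pairwise unreachable vertices.
\end{theorem}

In a \emph{temporal digraph}, an arc can be used only at prescribed times, and a \emph{temporal path} must use its arcs in chronological order~\cite{KKK}. Reachability is then no longer transitive. A \emph{temporal antichain} is a set of vertices none of which can reach another, and a class of temporal digraphs has the \emph{Dilworth property} if, in each member, a smallest cover by temporal paths and a largest temporal antichain have the same size. Chakraborty, Dailly, Foucaud and Klasing~\cite{CDFK} introduced this property and the following problem.

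\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\TPC\\[2pt]
\textsf{Input:} A temporal digraph and an integer $k$.\\
\textsf{Problem:} Can its vertices be covered by at most $k$ temporal paths, which may overlap?
\end{minipage}}
\end{center}

On temporal DAGs, they showed that the property fails and the problem is NP-hard. Their central positive result~\cite[Theorem~3]{CDFK} is that temporal oriented trees have the Dilworth property, and that \TPC{} can be solved on them in time $\cO(\ell n^2+n^3)$.

\medskip\noindent\textbf{Main objectives.}
We seek an elementary proof of this result. The proof in~\cite{CDFK}, which is the only one we know of, studies the \emph{connectivity graph}, where two vertices are adjacent if one can reach the other. It shows that the cliques of this graph are exactly the vertex sets contained in temporal paths. It then excludes odd holes, holes of length six, longer even holes and anti-holes by separate arguments, so that the graph is weakly chordal. Finally, it applies the perfection of weakly chordal graphs~\cite{Hay}, the Weak Perfect Graph Theorem~\cite{Lov}, and a clique cover algorithm of Hayward, Spinrad and Sritharan~\cite{HSS}. None of these steps is needed below.

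\medskip\noindent\textbf{Our results.}
We prove a slightly stronger statement, which is better suited to induction.

\begin{restatable}{theorem}{maintheorem}\label{thm:main}
Let $\cT$ be a temporal oriented tree with $n$ vertices and at most $\ell$ labels per arc, and let $S$ be any set of its vertices. The minimum number of temporal paths covering $S$ equals the maximum size of a temporal antichain contained in $S$. An optimal cover and an optimal antichain can be computed in time $\cO(\ell n^2)$.
\end{restatable}

When $S$ consists of all vertices, this gives the whole of~\cite[Theorem~3]{CDFK}, without the cubic term in the running time.

The idea is to root the tree and take a deepest vertex $c$ whose subtree contains two vertices of $S$ that lie on a common temporal path. If $c\in S$, then $c$ can be covered at no cost. Otherwise, up to symmetry, some vertex $t\in S$ below $c$ is reached only from inside this subtree. Among the vertices of $S$ that reach $t$, we take one, $s$, that is slowest to arrive at $c$. One path covers $s$ and $t$, and any antichain of the remaining vertices can be extended by $s$ or by $t$.

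\medskip\noindent\textbf{Further related work.}
The closest precedent for our argument is the greedy algorithm of~\cite[Theorem~5]{CDFK} for trees whose arcs all point away from the root. It also starts from the deepest vertices and certifies its output by an antichain. Open paths are paired bottom-up in the algorithm of Foucaud, Majumder, M\"omke and Roshany-Tabrizi~\cite{FMMR} for static undirected trees. Our two reductions have familiar static counterparts. The first is a form of the domination rule for independent sets (see, e.g.,~\cite{FGK}). The second is the rule of matching a vertex to its least useful neighbour, known from convex~\cite{Glo} and chordal~\cite{Cha} bipartite graphs. What we add is the choice of $c$, which ensures that one of the two always applies.

More recently, Cioni et al.~\cite{CKN} showed that, under a promise of the Dilworth property, the size of an optimal cover can be computed in polynomial time, but the cover itself cannot unless $\mathrm{P}=\mathrm{NP}$. They also proved \TPC{} NP-hard for feedback vertex set number one, and Par~\cite{Par} did so for vertex cover number two. Both papers quote the result on trees from~\cite{CDFK}.

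\medskip\noindent\textbf{Structure of the paper.}
Section~\ref{sec:prelim} fixes the notation, Section~\ref{sec:trees} proves Theorem~\ref{thm:main}, and Section~\ref{sec:conclusion} contains final remarks.

\section{Preliminaries}\label{sec:prelim}

A \emph{temporal oriented tree} $\cT=(T,\lambda)$ consists of an orientation $T$ of a tree and, for each arc $e$, a nonempty set of \emph{labels} $\lambda(e)\subseteq\{1,\ldots,t_{\max}\}$. A \emph{temporal path} is a directed path of $T$ with one label chosen on each arc, such that the chosen labels strictly increase. A single vertex counts as a temporal path.

We write $u\reach v$, and say that $u$ \emph{reaches} $v$, if $u\neq v$ and there is a temporal path from $u$ to $v$. As $T$ is acyclic, $u\reach v$ excludes $v\reach u$. An \emph{antichain} is a set of vertices none of which reaches another. Subpaths of temporal paths are temporal, so a temporal path contains at most one vertex of any antichain. Call a vertex set $S$ \emph{tight} if, for some $k$, it contains an antichain of size $k$ and is covered by a family of $k$ temporal paths. Both the antichain and the family are then optimal for $S$.

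The \emph{reverse} of $\cT$ is obtained by reversing all arcs and replacing each label $\tau$ by $t_{\max}+1-\tau$. Its temporal paths are those of $\cT$ read backwards, so it has the same antichains and the same tight sets.

If $u\reach v$, the \emph{earliest arrival time} $a(u,v)$ is the least label with which a temporal path from $u$ can enter $v$. We put $a(u,u)=0$, and $a(u,v)=\infty$ in all other cases. We use the following standard exchange of prefixes; a similar exchange underlies the lemma on intersecting paths in~\cite[Section~4]{CDFK}.

\begin{observation}\label{obs:exchange}
Suppose that $r\reach c$, $s\reach c$ and $a(r,c)\le a(s,c)$. If a temporal path from $s$ to $x$ passes through $c$, then $r\reach x$.
\end{observation}

\begin{proof}
The path enters $c$ no earlier than $a(s,c)$. Replace its part up to $c$ by a temporal path from $r$ entering $c$ at time $a(r,c)$. The labels still increase, and no vertex is repeated because $T$ is acyclic. In particular, $r\neq x$.
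\end{proof}

\section{\TPC{} on temporal oriented trees}\label{sec:trees}

We now prove our theorem, restated here.

\maintheorem*

Root $T$ at an arbitrary vertex, disregarding the directions of the arcs, and let $T_v$ be the subtree formed by $v$ and its descendants. We show by induction on $|S|$ that every set $S$ is tight. If $S$ is an antichain, then its one-vertex paths show that it is tight. So assume that $S$ is not an antichain and that all smaller sets are tight. Let
\[
c \text{ be a deepest vertex such that } S\cap V(T_c) \text{ is not an antichain.}
\]

\begin{lemma}\label{lem:through}
Every temporal path that meets $T_c$ and contains two vertices of $S$ passes through $c$.
\end{lemma}

\begin{proof}
A path that meets $T_c$ and avoids $c$ lies in $T_d$ for some child $d$ of $c$. By the choice of $c$, the set $S\cap V(T_d)$ is an antichain, so the path contains at most one vertex of $S$.
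\end{proof}

\subsection{The case where $c$ belongs to $S$}

\begin{lemma}\label{lem:in}
If $c\in S$, then $S$ is tight.
\end{lemma}

\begin{proof}
Let $Q$ be a temporal path between two vertices of $S\cap V(T_c)$, and let $v$ be an end of $Q$ other than $c$. By Lemma~\ref{lem:through}, $Q$ contains $c$. By induction, $S\setminus\{c\}$ has a cover and an antichain of equal size. Let $P$ be a path of this cover containing $v$. If $P$ contains $c$, then $S$ is already covered. Otherwise, Lemma~\ref{lem:through} shows that $v$ is the only vertex of $S$ on $P$, and replacing $P$ by $Q$ covers $S$. In both cases we keep the same antichain.
\end{proof}

\subsection{The case where $c$ does not belong to $S$}

\begin{lemma}\label{lem:out}
If $c\notin S$, then $S$ is tight.
\end{lemma}

\begin{proof}
At most one arc joins $T_c$ to the rest of $T$. Passing to the reverse of $\cT$ if necessary, we may assume that no arc enters $T_c$ from outside. By the choice of $c$, there is a vertex $t\in S\cap V(T_c)$ for which
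\[
R=\{r\in S : r\reach t\}
\]
is nonempty. Since no arc enters $T_c$, we have $R\subseteq V(T_c)$. By Lemma~\ref{lem:through}, $r\reach c$ and $c\reach t$ for every $r\in R$. Choose $s\in R$ with $a(s,c)$ as large as possible (see Figure~\ref{fig:choice}). Then
\begin{equation}\label{eq:ends}
t \text{ reaches no vertex of } S, \qquad\text{and}\qquad \text{no vertex of } S \text{ reaches } s.
\end{equation}
Indeed, a path violating~\eqref{eq:ends} would pass through $c$ by Lemma~\ref{lem:through}, giving $t\reach c$ or $c\reach s$. Both are impossible, since $c\reach t$ and $s\reach c$.

By induction, $S\setminus\{s,t\}$ has a cover $\cC$ and an antichain $A$ of equal size. Adding to $\cC$ a temporal path from $s$ to $t$ covers $S$, so it suffices to show that $A\cup\{t\}$ or $A\cup\{s\}$ is an antichain. If neither is, then by~\eqref{eq:ends} there are $r,x\in A$ with $r\reach t$ and $s\reach x$. Now $r\in R$, so $a(r,c)\le a(s,c)$, and the path from $s$ to $x$ passes through $c$ by Lemma~\ref{lem:through}. Observation~\ref{obs:exchange} gives $r\reach x$, although $A$ is an antichain. This is a contradiction.
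\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex,vertex/.style={circle,draw,minimum size=6mm,inner sep=0pt}]
\node[vertex,fill=black!15] (x) at (0,1.4) {$x$};
\node[vertex] (c) at (0,0) {$c$};
\node[vertex,fill=black!15] (r) at (-2,-1.4) {$r$};
\node[vertex,fill=black!15] (s) at (0,-1.4) {$s$};
\node[vertex,fill=black!15] (t) at (2,-1.4) {$t$};
\draw[->] (r) -- node[above left] {$1$} (c);
\draw[->] (c) -- node[right] {$2$} (x);
\draw[->,very thick] (s) -- node[left] {$3$} (c);
\draw[->,very thick] (c) -- node[above right] {$4$} (t);
\end{tikzpicture}
\caption{The choice made in Lemma~\ref{lem:out}. The root is $x$ and the vertices of $S$ are shaded. Both $r$ and $s$ reach $t$. Pairing $t$ with the slower vertex $s$ leaves $r$ free to be paired with $x$.}
\label{fig:choice}
\end{figure}

\subsection{Completion of the proof of Theorem~\ref{thm:main}}

Lemmas~\ref{lem:in} and~\ref{lem:out} complete the induction, and so prove the equality. Their proofs describe a recursive algorithm with at most $n$ steps, and it remains to bound its running time.

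We first compute all the values $a(u,v)$, in $\cT$ and in its reverse. For each $u$, traverse the tree starting from $u$. On moving from $x$ to a new vertex $y$, set
\[
a(u,y)=\min\{\tau\in\lambda(\overrightarrow{xy}) : \tau>a(u,x)\},
\]
or $a(u,y)=\infty$ if there is no such label or the arc points from $y$ to $x$. The same traversal records the \emph{top} of each pair $(u,y)$, that is, the vertex nearest the root on the tree path between $u$ and $y$. All this takes time $\cO(\ell n^2)$.

Next, we bucket-sort the pairs $(u,v)$ with $u\reach v$ by decreasing depth of their tops. Two vertices lie in a subtree $T_d$ exactly when their top does. Hence the top of the first listed pair inside $S$ is a valid choice of $c$, and this pair also supplies $Q$ in Lemma~\ref{lem:in} or $t$ in Lemma~\ref{lem:out}. If there is no such pair, then $S$ is an antichain. As $S$ only shrinks, one pass through the list serves all steps, in total time $\cO(n^2)$.

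The rest of a step takes time $\cO(n)$. The tables give $R$ and $s$, and tell us whether $A\cup\{t\}$ is an antichain. When $u\reach v$, a temporal path from $u$ to $v$ is obtained by following the tree and entering each vertex $y$ at time $a(u,y)$. Storing each of the at most $n$ paths with its incidence vector lets us find and test $P$. The total time is therefore $\cO(\ell n^2)$. \qed

\section{Conclusion}\label{sec:conclusion}

The Dilworth property of temporal oriented trees follows from one extremal choice and one exchange of prefixes, and the proof is itself an algorithm. It applies equally to paths with non-decreasing labels: one only replaces $>$ by $\ge$ in the computation of arrival times.

We have not reproved that the connectivity graph is weakly chordal. That structural result of~\cite{CDFK} is of independent interest, but the equality and the algorithm do not depend on it. Our bound $\cO(\ell n^2)$ matches the one given in~\cite{CDFK} for rooted directed trees, whereas oriented lines are handled there in time $\cO(\ell n)$. Can the size of an optimal cover be computed in time $\cO(\ell n)$ on all temporal oriented trees?

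\begin{thebibliography}{99}

\bibitem{CDFK}
D.~Chakraborty, A.~Dailly, F.~Foucaud and R.~Klasing.
Algorithms and complexity for path covers of temporal DAGs: when is Dilworth dynamic?
arXiv:2403.04589, 2024. Conference version in \emph{MFCS 2024}, LIPIcs 306, 38:1--38:17. Theorem and section numbers refer to the arXiv version.

\bibitem{Cha}
M.-S.~Chang.
Algorithms for maximum matching and minimum fill-in on chordal bipartite graphs.
In \emph{ISAAC 1996}, LNCS 1178, 146--155.

\bibitem{CKN}
L.~Cioni, S.~Kanellopoulos, E.~Nemery, A.~Pagourtzis, C.~Pergaminelis and M.~Vasilakis.
Temporal path covers: Dilworth properties and parameterized complexity.
arXiv:2607.00118, 2026.

\bibitem{Dil}
R.~P.~Dilworth.
A decomposition theorem for partially ordered sets.
\emph{Annals of Mathematics}, 51:161--166, 1950.

\bibitem{FGK}
F.~V.~Fomin, F.~Grandoni and D.~Kratsch.
A measure \& conquer approach for the analysis of exact algorithms.
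\emph{Journal of the ACM}, 56(5), 2009.

\bibitem{FMMR}
F.~Foucaud, A.~Majumder, T.~M\"omke and A.~Roshany-Tabrizi.
Polynomial-time algorithms for Path Cover and Path Partition on trees and graphs of bounded treewidth.
arXiv:2511.07160, 2025.

\bibitem{Ful}
D.~R.~Fulkerson.
Note on Dilworth's decomposition theorem for partially ordered sets.
\emph{Proceedings of the American Mathematical Society}, 7:701--702, 1956.

\bibitem{Glo}
F.~Glover.
Maximum matching in a convex bipartite graph.
\emph{Naval Research Logistics Quarterly}, 14:313--316, 1967.

\bibitem{Hay}
R.~B.~Hayward.
Weakly triangulated graphs.
\emph{Journal of Combinatorial Theory, Series B}, 39:200--208, 1985.

\bibitem{HSS}
R.~B.~Hayward, J.~P.~Spinrad and R.~Sritharan.
Improved algorithms for weakly chordal graphs.
\emph{ACM Transactions on Algorithms}, 3(2), 2007.

\bibitem{KKK}
D.~Kempe, J.~Kleinberg and A.~Kumar.
Connectivity and inference problems for temporal networks.
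\emph{Journal of Computer and System Sciences}, 64:820--842, 2002.

\bibitem{Lov}
L.~Lov\'asz.
Normal hypergraphs and the perfect graph conjecture.
\emph{Discrete Mathematics}, 2:253--267, 1972.

\bibitem{Par}
A.~Par.
Tight hardness for temporal path covers at vertex-cover number two.
arXiv:2609.13877, 2026.

\end{thebibliography}

\end{document}
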